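\documentclass[12pt,a4paper]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{property}[theorem]{Property}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Hn}{\mathbb H^n}
\newcommand{\M}{\mathcal M}
\newcommand{\tM}{\widetilde{\mathcal M}}
\newcommand{\td}{\widetilde d}
\newcommand{\be}{\mathbf e}

\begin{document}

\title{WHITNEY'S APPROXIMATION THEOREM FOR MAPPINGS OF CARNOT--CARATH\'EODORY
SPACES INTO CONTACT MANIFOLDS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract:}
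We consider measurable mappings from a smooth equiregular
Carnot--Carath\'eodory space of horizontal rank $m$ into a contact manifold
of dimension $2n+1$. For $m\le n$ we prove that such a mapping is
approximately differentiable almost everywhere if and only if it coincides
with a contact mapping of class $C^1_H$ outside a set of arbitrarily small
measure. This is the condition of Whitney's theorem (1951) that is missing
from the theorem of Basalaev and Vodopyanov (2012). If the domain has corank
at most one, the inequality $m\le n$ is also necessary. The main tool is a
Whitney extension theorem with values in the Heisenberg group $\Hn$. As an
application, Lipschitz mappings into $\Hn$ extend from arbitrary subsets of
any Carnot group of rank at most $n$.

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

In 1951 Whitney completed Stepanoff's work on approximate differentiability
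with the following theorem.

\begin{theorem}[\cite{St,W2}]\label{T:W}
For a measurable mapping $f$ of a bounded measurable set $E\subset\R^m$ into
$\R^k$, the following are equivalent:

$1)$ $f$ is approximately differentiable almost everywhere;

$2)$ $f$ has approximate partial derivatives almost everywhere;

$3)$ up to a null set, $E$ splits into countably many sets on each of which
$f$ is Lipschitz;

$4)$ for every $\varepsilon>0$, $f$ agrees with a $C^1$ mapping on a closed
set $Q\subset E$ with $|E\setminus Q|<\varepsilon$.
\end{theorem}

The first three conditions were carried over to Carnot groups by Vodopyanov
\cite{V1}, and then to equiregular Carnot--Carath\'eodory spaces by Basalaev
and Vodopyanov.

\begin{theorem}[{\cite[Theorem 3.1]{BV}}]\label{T:BV}
For a measurable mapping $f:E\subset\M\to\tM$ of Carnot--Carath\'eodory
spaces, conditions $1)$, $2)$ and $3)$ are equivalent, the derivatives in
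$2)$ being taken along the fields of a horizontal frame.
\end{theorem}

In this setting condition 4) should refer to mappings of class $C^1_H$, whose
horizontal derivatives are continuous and horizontal. It has been studied in
two situations. For real-valued functions it follows from the extension
theorems of Franchi, Serapioni and Serra Cassano \cite{FSS} and of Vodopyanov
and Pupyshev \cite{VP} on groups, and of Di Marco \cite{D} on smooth
equiregular spaces. For curves it holds in Heisenberg groups \cite{Sp,Z}, in
all groups of step two \cite{LS}, and under a pliability assumption
\cite{JS,SS}. It fails for curves in the Engel group \cite{Sp}, and in a
stronger sense in free groups of step at least three \cite{SZ1,SZ2}. So some
restriction on the target is unavoidable. We know of no earlier theorem
giving 4) for a non-Riemannian target and a domain of dimension greater than
one. There the contact equations are partial differential equations, and the
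gaps of a closed set can no longer be filled one at a time.

We prove the whole of Theorem~\ref{T:W} for contact targets. All structures
below are $C^\infty$-smooth, and the \emph{rank} of a space is the rank of
its horizontal bundle.

\begin{theorem}\label{T:main}
Let $\M$ be a Carnot--Carath\'eodory space of rank $m$, let $\tM$ be a
contact space of dimension $2n+1$, and let $m\le n$. For a measurable set
$E\subset\M$ and a measurable mapping $f:E\to\tM$, the following are
equivalent:

$1)$ $f$ is approximately differentiable almost everywhere in $E$;

$2)$ $f$ has approximate derivatives along the fields of a horizontal frame
almost everywhere in $E$;

$3)$ up to a null set, $E$ splits into countably many measurable sets on each
of which $f$ is Lipschitz;

$4)$ for every $\varepsilon>0$ there are a closed set $Q\subset E$ with
$|E\setminus Q|<\varepsilon$ and a mapping $g:\M\to\tM$ of class $C^1_H$ such
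that $g=f$ on $Q$.
\end{theorem}

Neither the dimension nor the depth of $\M$ is restricted. The bound on the
rank cannot be improved for any $n$.

\begin{theorem}\label{T:sharp}
Let $\M$ have rank $m>n$ and dimension at most $m+1$, and let $\tM$ be a
contact space of dimension $2n+1$. There are a compact set $K\subset\M$ of
positive measure and a Lipschitz mapping $f:K\to\tM$ that agrees with each
mapping of class $C^1_H$ only on a null set.
\end{theorem}

This settles the question for all Riemannian and all contact domains. In
particular, Whitney's theorem holds for mappings $\R^k\to\Hn$ exactly when
$k\le n$, and for mappings $\mathbb H^k\to\Hn$ exactly when $2k\le n$.

Behind Theorem~\ref{T:main} is an extension theorem, whose range we determine
for every domain. Whitney fields are defined in Subsection~\ref{S:fields}.
That extension fails for some pairs of groups was already noted in \cite{JS}.

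\begin{theorem}\label{T:local}
Let $\M$ be a Carnot--Carath\'eodory space of rank $m$. The inequality
$m\le n$ holds if and only if every Whitney field of constant rank on a
compact subset of $\M$, with values in $\Hn$, extends near each point of this
subset to a mapping of class $C^1_H$.
\end{theorem}

Three questions are left open. We do not know whether $m\le n$ is necessary
in Theorem~\ref{T:main} when $\dim\M\ge m+2$, whether the rank of the field
may vary in Theorem~\ref{T:local}, or whether the $C^1$-smooth frames allowed
in \cite{BV} suffice.

The proof combines Whitney's gluing \cite{W1} with two ideas from the theory
of the $h$-principle: corrugation, which goes back to Nash \cite{N}, and
Gromov's observation that the linearized contact equation can be solved
algebraically at an immersion \cite{G1,G2}. Schikorra \cite{Sc} recently used
corrugations to construct H\"older mappings into $\Hn$. Our corrugations are
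small in $C^1$, act only along the kernel of the differential, and change
their wavelength with the distance to the given set. The example in
Theorem~\ref{T:sharp} has a vertical drift over a Cantor set, like the one in
\cite{Sp}. Its analysis uses the ordering of vertical curves, familiar from
\cite{LM,Ko}.

\section{Geometry of Carnot--Carath\'eodory spaces}

The paper has five sections. This one collects the geometric facts we need.
In Section~\ref{S:2} we pass from Lipschitz mappings to Whitney fields and
extend a Whitney field to a mapping that is nearly contact. In
Section~\ref{S:3} this mapping is made exactly contact, which yields
Theorem~\ref{T:main}. Section~\ref{S:4} treats the case $m>n$, and
Section~\ref{S:5} gives the application to Lipschitz extensions.

\subsection{Adapted charts}

By a \emph{Carnot--Carath\'eodory space} we mean a connected Riemannian
manifold $\M$ of dimension $N$ with a subbundle $H$ of rank $m$ such that the
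brackets of length at most $k$ of sections of $H$ span a subbundle $H_k$ for
each $k$, and $H_k=T\M$ for large $k$. The case $H=T\M$ is allowed. We write
$d$ for the Carnot--Carath\'eodory distance, $B(a,\rho)$ for its balls, $\nu$
for the Hausdorff dimension, and $|E|=\mathcal H^\nu(E)$. This measure is
locally comparable with Lebesgue measure. The standard bases of $\R^m$ and
$\C^n$ are denoted by $\be_j$.

An \emph{adapted chart} consists of coordinates $x_1,\dots,x_N$ and a frame
$X_1,\dots,X_N$ whose first $\dim H_k$ members span $H_k$ for each $k$, such
that $x=(x_1,\dots,x_m)$ satisfies
\begin{equation}\label{E:adapted}
 X_jx=\be_j\quad(j\le m),\qquad X_jx=0\quad(j>m).
\end{equation}
To obtain one near a point, choose $dx_1,\dots,dx_m$ independent on $H$, take
the dual frame of $H$, and subtract horizontal fields from the remaining
members of a frame. When working in a chart we take $X_1,\dots,X_m$
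orthonormal. Locally this changes $d$ by a bounded factor, and it gives
$|x(a)-x(b)|\le d(a,b)$. Put
$$
 \theta_a(\xi)=\exp\Bigl(\sum\xi_iX_i\Bigr)(a),\qquad
 \Delta_\rho\xi=(\rho^{\deg X_i}\xi_i)_{i\le N},
$$
where $\deg X_i$ is the least $k$ with $X_i\in H_k$. By \eqref{E:adapted},
$x(\theta_a(\xi))=x(a)+(\xi_1,\dots,\xi_m)$.

\begin{property}[\cite{Me,NSW,Be,KV}]\label{P:geom}
The following hold at small scales, uniformly for $a$ in a compact subset of
an adapted chart.

$(1)$ $d(a,\theta_a(\xi))\asymp\max_i|\xi_i|^{1/\deg X_i}$ and
$|B(a,\rho)|\asymp\rho^\nu$.

$(2)$ For $j\le m$, the pull-back $X_j^{a,\rho}$ of $\rho X_j$ by
$\theta_a\circ\Delta_\rho$ equals $\widehat X^a_j+O(\rho)$ in every $C^k$
norm on bounded sets. Here the $\widehat X^a_j$ are the left-invariant
horizontal fields of a Carnot group $\mathbb G_a=(\R^N,\cdot)$ in exponential
coordinates, whose structure constants depend smoothly on $a$.

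$(3)$ The point $a$ can be joined to any nearby point $b$ by a broken line of
length at most $Cd(a,b)$ made of integral curves of $\pm X_1,\dots,\pm X_m$.
\end{property}

On a Carnot group we use the left-invariant frame and exponential
coordinates. Then these facts hold globally and at all scales.

\subsection{Scaled norms and partitions of unity}

For a vector-valued function $h$, let $d_Hh=(X_1h,\dots,X_mh)$, regarded as a
linear mapping on $\R^m$. At a point $v$ and for $\rho>0$ define
$$
 |h|_{k,\rho}=\max\bigl\{\rho^l|X_{j_1}\cdots X_{j_l}h(v)|:\
 0\le l\le k,\ 1\le j_1,\dots,j_l\le m\bigr\}.
$$
If $\rho$ is a function, its value at $v$ is used. Leibniz' rule gives
$|h_1h_2|_{k,\rho}\le C_k|h_1|_{k,\rho}|h_2|_{k,\rho}$. Let $\Psi$ be smooth,
and let $|h_1|_{k,\rho}$ and $|h_2|_{k,\rho}$ be bounded. If the segment
between $h_1(v)$ and $h_2(v)$ stays in a compact part of the domain of
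$\Psi$, the chain rule gives
\begin{equation}\label{E:chain}
 |\Psi(h_1)|_{k,\rho}\le C,\qquad
 |\Psi(h_1)-\Psi(h_2)|_{k,\rho}\le C|h_1-h_2|_{k,\rho}.
\end{equation}

\begin{lemma}\label{L:part}
Let $K$ be a nonempty compact subset of an adapted chart, and let
$\delta=d(\cdot,K)$. There are a neighborhood $U$ of $K$, points
$v_i\in U\setminus K$ and a locally finite smooth partition of unity
$\{\phi_i\}$ on $U\setminus K$, of bounded multiplicity, such that
$$
 \supp\phi_i\subset B(v_i,\delta_i/2),\quad \delta_i=\delta(v_i),\qquad
 |\phi_i|_{k,\delta}\le C_k\quad\text{for all }k.
$$
On a Carnot group, $K$ may be any nonempty closed set and $U$ the whole group.
\end{lemma}

\begin{proof}
Transplant a fixed bump function by $\theta_a\circ\Delta_\rho$. By
Property~\ref{P:geom} we obtain a function $\chi\ge0$ supported in
$B(a,\rho)$, equal to $1$ on $B(a,c\rho)$, with $|\chi|_{k,\rho}\le C_k$.
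Take a maximal disjoint family of balls $B(v_i,c\delta_i/10)$ centered in
$U\setminus K$. The balls $B(v_i,c\delta_i/2)$ cover $U\setminus K$. By the
volume estimate, the balls $B(v_i,\delta_i/2)$ have bounded overlap. Divide
their bump functions by their sum.
\end{proof}

Let $a_i\in K$ be a point nearest to $v_i$. If $v\in\supp\phi_i$ and $a\in K$
is nearest to $v$, then
\begin{equation}\label{E:near}
 \delta_i/2\le\delta(v)\le3\delta_i/2,\qquad d(a,a_i)\le4\delta(v).
\end{equation}

\subsection{The Heisenberg group and contact spaces}

On $\C^n$ let $\langle u,u'\rangle=\sum\bar u_ku'_k$ and
$\omega=\im\langle\cdot,\cdot\rangle$. The Heisenberg group is
$\Hn=\C^n\times\R$ with the product and the left-invariant contact form
$$
 (u,t)\cdot(u',t')=\bigl(u+u',\,t+t'+\tfrac12\omega(u,u')\bigr),\qquad
 \vartheta=dt-\tfrac12\omega(u,du).
$$
Its distance satisfies $\td(0,(u,t))\asymp|u|+|t|^{1/2}$. Left translations
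are affine mappings. The \emph{defect} of a mapping $F=(u,t)$ from an adapted
chart to $\Hn$ is
$$
 \beta(F)=d_Ht-\tfrac12\omega(u,d_Hu)\in(\R^m)^*,
$$
and $F$ is \emph{contact} if $\beta(F)=0$. For $W=(w,\tau)$, a direct
computation gives
\begin{equation}\label{E:prod}
 \beta(F\cdot W)=\beta(F)+\beta(W)-\omega(w,d_Hu).
\end{equation}

\begin{lemma}\label{L:lag}
For every real subspace $V\subset\C^n$ with $\dim V\le n$ there is a
Lagrangian subspace $\Lambda$ with $\Lambda\cap V=0$. For any such $\Lambda$,
the mapping $w\mapsto\omega(w,\cdot)|_V$ sends $\Lambda$ onto $V^*$.
\end{lemma}

\begin{proof}
In a suitable symplectic basis $\mathbf a_i,\mathbf b_i$, the space $V$ is
spanned by $\mathbf a_i,\mathbf b_i$ $(i\le k)$ and
$\mathbf a_{2k+1},\dots,\mathbf a_{2k+l}$, where $2k+l=\dim V$. Let $\Lambda$
be spanned by $\mathbf a_i+\mathbf a_{k+i}$, $\mathbf b_i-\mathbf b_{k+i}$
$(i\le k)$ and $\mathbf b_j$ $(j>2k)$. For the last claim, a vector of $V$
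that is $\omega$-orthogonal to $\Lambda$ lies in $\Lambda$, hence is zero.
\end{proof}

A \emph{contact space} is a Carnot--Carath\'eodory space whose horizontal
bundle is a contact structure. By Darboux's theorem \cite{Ge} and a dilation,
each of its points is the center of a chart that identifies it locally with
the Euclidean unit ball $\mathbf B\subset\Hn$. Such charts are locally
bi-Lipschitz.

\begin{lemma}\label{L:squeeze}
Every compact subset of $\Hn$ is mapped into $\mathbf B$ by a smooth contact
mapping of $\Hn$ that fixes $\frac12\mathbf B$ pointwise.
\end{lemma}

\begin{proof}
The field $-u\partial_u-2t\partial_t$ is contact. Multiply its contact
Hamiltonian by a function equal to $0$ on $\frac12\mathbf B$ and to $1$
outside $\frac34\mathbf B$. The new contact field vanishes on
$\frac12\mathbf B$. Outside $\frac34\mathbf B$ its flow decreases the
Euclidean norm exponentially. Follow this flow for a long enough time.
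\end{proof}

\section{Differentiability and Whitney fields}\label{S:2}

\subsection{Mappings of class $C^1_H$}

A continuous mapping $g:\M\to\tM$ is \emph{of class $C^1_H$} if, in adapted
charts, the derivatives $X_jg(v)=\frac d{ds}g(\exp sX_j(v))|_{s=0}$,
$j\le m$, exist, are horizontal, and depend continuously on $v$.

By Property~\ref{P:geom}(3), such a mapping is locally Lipschitz. By the same
property and \eqref{E:adapted}, a real function $h$ with continuous $d_Hh$
satisfies
$$
 h(b)-h(a)=d_Hh(a)\bigl(x(b)-x(a)\bigr)+o(d(a,b)).
$$
Hence the chain rule holds along horizontal $C^1$ curves, and the class does
not depend on the charts. Its members are differentiable everywhere in
Pansu's sense \cite{V2,KV}, but we shall not need this.

\subsection{Whitney fields}\label{S:fields}

Let $f$ map a subset of an adapted chart into $\Hn$. A \emph{horizontal
homomorphism} $L_a:\mathbb G_a\to\Hn$ is a homomorphism that sends the first
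layer into the first layer. It is linear in exponential coordinates, commutes
with dilations, and is determined by its restriction $A_a:\R^m\to\C^n$ to the
first layer. Define the \emph{Taylor mapping}
$$
 T_a(v)=f(a)\cdot L_a(\theta_a^{-1}v).
$$
Its $\C^n$-component is an affine function of $x(v)$ with linear part $A_a$.
The mapping $f$ is \emph{differentiable} at $a$ if, for some $L_a$,
\begin{equation}\label{E:diff}
 \td\bigl(f(b),T_a(b)\bigr)=o(d(a,b))\quad\text{as }b\to a
\end{equation}
within the domain of $f$. Approximate differentiability is defined with an
approximate limit. For general targets, and for approximate derivatives, we
refer to \cite{BV}; these notions enter only through Theorem~\ref{T:BV}.

\begin{theorem}[{\cite[Theorem 4.1]{V2}, \cite[Theorem 3.2]{BV}}]\label{T:Rad}
A Lipschitz mapping from a measurable subset of an adapted chart into $\Hn$
is differentiable at almost every point $a$ of this subset, and $A_a$ depends
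measurably on $a$.
\end{theorem}

A \emph{Whitney field} on a compact set $K$ is a pair $(f,A)$, where each
$A_a$, $a\in K$, comes from a horizontal homomorphism, $A_a$ is continuous in
$a$, and \eqref{E:diff} holds uniformly for $a,b\in K$. Its \emph{rank} at
$a$ is the rank of $A_a$ over $\R$. An \emph{extension} of the field is a
mapping $F=(u,t)$ with $F=f$ and $d_Hu=A$ on $K$.

\begin{lemma}\label{L:egorov}
Let $f$ be Lipschitz on a compact subset $E$ of an adapted chart, and let
$\varepsilon>0$. There is a compact set $K\subset E$ with
$|E\setminus K|<\varepsilon$ on which $f$ and its differential form a Whitney
field of locally constant rank.
\end{lemma}

\begin{proof}
By Theorem~\ref{T:Rad} and Lusin's theorem, $f$ is differentiable and both
$A_a$ and $\rank A_a$ are continuous on a compact set $K_1$ of almost full
measure in $E$. The functions
$$
 a\mapsto\sup\bigl\{\td(f(b),T_a(b))/d(a,b):\ b\in K_1,\ 0<d(a,b)<1/k\bigr\}
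$$
are lower semicontinuous on $K_1$ and tend to zero as $k\to\infty$. Apply
Egorov's theorem.
\end{proof}

\subsection{Gluing the Taylor mappings}

Fix a Whitney field on $K$ and keep the notation of Lemma~\ref{L:part}.

\begin{lemma}\label{L:taylor}
Fix $k$ and $c$. As $\rho\to0$, uniformly for $a,a'\in K$ with
$d(a,a')\le4\rho$, the following hold on $B(a,c\rho)$, where
$(w,\tau)=T_a^{-1}\cdot T_{a'}$:
$$
 |\beta(T_a)|_{k,\rho}=O(\rho^2),\qquad
 |w|_{k,\rho}=o(\rho),\qquad|\tau|_{k,\rho}=o(\rho^2).
$$
\end{lemma}

\begin{proof}
Since $L_a$ commutes with dilations, the $j$th component of $\beta(T_a)$ at
$\theta_a(\Delta_\rho\xi)$ equals $\rho\,(L_a^*\vartheta)(X_j^{a,\rho})(\xi)$.
The $L_a$ are uniformly bounded, and $(L_a^*\vartheta)(\widehat X_j^a)=0$. So
the first estimate follows from Property~\ref{P:geom}(2).

By \eqref{E:diff}, $w(a')=o(\rho)$ and $\tau(a')=o(\rho^2)$. Moreover,
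$d_Hw=A_{a'}-A_a$ is constant and $o(1)$. This proves the estimate for $w$.
By \eqref{E:prod},
$$
 d_H\tau=\beta(T_{a'})-\beta(T_a)+\omega(w,A_a)+\tfrac12\omega(w,d_Hw).
$$
Hence $|d_H\tau|_{k,\rho}=o(\rho)$ on $B(a,c'\rho)$ for any fixed $c'$. It
remains to integrate along horizontal curves of length $O(\rho)$ issuing from
$a'$.
\end{proof}

\begin{lemma}\label{L:glue}
For $U$ small enough, $F_0=(u_0,t_0)=\sum\phi_iT_{a_i}$ is smooth on
$U\setminus K$. If $a\in K$ is nearest to $v$, then at $v$, for every $k$ and
uniformly as $\delta=\delta(v)\to0$,
\begin{equation}\label{E:glue}
 |d_Hu_0-A_a|_{k,\delta}=o(1),\quad
 |\beta(F_0)|_{k,\delta}=o(\delta),\quad
 \td(F_0,T_a)=o(\delta).
\end{equation}
Here $a$ is kept fixed under differentiation.
\end{lemma}

\begin{proof}
Write $T_{a_i}=T_a\cdot(w_i,\tau_i)$. Left translations are affine, so
$F_0=T_a\cdot(w,\tau)$ with $w=\sum\phi_iw_i$ and $\tau=\sum\phi_i\tau_i$. By
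\eqref{E:near} and Lemmas~\ref{L:part} and~\ref{L:taylor},
$|w|_{k+1,\delta}=o(\delta)$ and $|\tau|_{k+1,\delta}=o(\delta^2)$. Now use
\eqref{E:prod}.
\end{proof}

\section{Theorem on $C^1_H$-approximation}\label{S:3}

Throughout this section $m\le n$. Conditions 1), 2) and 3) of
Theorem~\ref{T:main} are equivalent by Theorem~\ref{T:BV}.

\begin{proof}[Proof of the implication $4)\Rightarrow3)$]
Mappings of class $C^1_H$ are Lipschitz on compact sets. Apply 4) with
$\varepsilon=1/k$, $k\in\mathbb N$, cover the resulting sets by countably
many compact sets, and make the pieces disjoint.
\end{proof}

The implication $3)\Rightarrow4)$ rests on the following statement.

\begin{theorem}\label{T:ext}
Let $(f,A)$ be a Whitney field of constant rank $r$ on a compact set $K$.
Suppose that the upper left $r\times r$ block of the real matrix $\re A_a$ is
invertible for all $a\in K$. Then for every open set $V\supset K$ the field
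has an extension $F:\M\to\Hn$ of class $C^1_H$ that is smooth off $K$ and
equal to $0$ outside a compact subset of $V$.
\end{theorem}

The assumption on the block is only a local normalization. Given $a\in K$,
Lemma~\ref{L:lag} provides a Lagrangian subspace that meets the range of
$A_a$ trivially. A unitary automorphism of $\Hn$ takes this subspace to
$i\R^n$, and then $\re A_a$ has rank $r$. After permuting the coordinates of
$\C^n$ and of $\R^m$, the block is invertible at $a$, hence near $a$. Thus
Theorem~\ref{T:ext} contains the positive part of Theorem~\ref{T:local}.

We first show that a small defect can be removed when $d_Hu$ is injective.
Next we make $d_Hu$ injective by a corrugation. Theorems~\ref{T:ext}
and~\ref{T:main} are then proved in Subsections~\ref{S:pext}
and~\ref{S:pmain}.

\subsection{Correction of a horizontal immersion}

Let $\mathcal I$ be the open set of injective linear mappings $S:\R^m\to\C^n$.
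By Lemma~\ref{L:lag} and compactness of the Grassmannian, there are Lagrangian
subspaces $\Lambda_1,\dots,\Lambda_J$ such that the open sets
$$
 \mathcal I_k=\{S\in\mathcal I:\ S(\R^m)\cap\Lambda_k=0\}
$$
cover $\mathcal I$. The number $J$ depends only on $m$ and $n$, and is fixed
from now on. Take a smooth partition of unity $\psi_1,\dots,\psi_J$ on
$\mathcal I$ subordinate to this cover. By Lemma~\ref{L:lag} there are linear
mappings $R_k(S):(\R^m)^*\to\Lambda_k$, smooth in $S\in\mathcal I_k$, with
$$
 \omega\bigl(R_k(S)\beta,S\xi\bigr)=\beta(\xi)
 \quad\text{for all }\beta\in(\R^m)^*,\ \xi\in\R^m.
$$
One may take the solution of least norm.

\begin{lemma}\label{L:correct}
For every $M\ge1$ there is a nondecreasing function $\mu_M:(0,1]\to(0,1]$
with the following property. Let $F_1=(u_1,t_1)$ be smooth on an open subset
$\Omega$ of an adapted chart. Let $\ell>0$ and $\alpha\in(0,1]$ be functions
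on $\Omega$ such that, at every point and for all $\xi\in\R^m$,
$$
 |d_Hu_1|_{J,\ell}\le M,\qquad|d_Hu_1\,\xi|\ge\frac\alpha M|\xi|,\qquad
 |\beta(F_1)|_{J,\ell}\le\mu_M(\alpha)\,\ell.
$$
Then there is a smooth contact mapping $F=F_1\cdot(w,\tau)$ on $\Omega$ with
$|w|\le\ell$, $|\tau|\le\ell^2$ and $|d_Hw|\le\alpha$. Moreover, $F=F_1$
wherever $\beta(F_1)=0$.
\end{lemma}

\begin{proof}
Put $G_0=F_1$. Let $S_k$ denote the horizontal differential of the
$\C^n$-component of $G_k$, and define successively
$$
 w_k=\psi_k(S_0)\,R_k(S_{k-1})\,\beta(F_1),\qquad
 G_k=G_{k-1}\cdot(w_k,0),\qquad k=1,\dots,J,
$$
with $w_k=0$ where $S_0\notin\supp\psi_k$. The function $w_k$ is well defined
and smooth provided that $S_{k-1}\in\mathcal I_k$ at every point where
$S_0\in\supp\psi_k$.

To check this, fix a point and write $\mu=\mu_M(\alpha)$. At this point $S_0$
lies in a compact subset of $\mathcal I$ that depends only on $M$ and
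$\alpha$. Its intersection with $\supp\psi_k$ is compact in $\mathcal I_k$.
Suppose that $|S_{k-1}-S_0|_{J-k+1,\ell}\le C\mu$, which is trivial for
$k=1$. If $\mu$ is small and $S_0\in\supp\psi_k$, then $S_{k-1}$ lies in a
fixed compact subset of $\mathcal I_k$. By \eqref{E:chain},
$$
 |w_k|_{J-k+1,\ell}\le C'\mu\ell,\qquad\text{and so}\qquad
 |S_k-S_0|_{J-k,\ell}\le C''\mu.
$$
All constants depend only on $M$, $\alpha$, $m$ and $n$. So the induction goes
through if $\mu$ is small in terms of these quantities.

Since $w_k$ takes values in a fixed Lagrangian subspace, $\beta(w_k,0)=0$.
Thus \eqref{E:prod} gives $\beta(G_k)=\beta(G_{k-1})-\psi_k(S_0)\beta(F_1)$,
and $F=G_J$ is contact. We have $w=\sum w_k$ and
$\tau=\frac12\sum_{k<l}\omega(w_k,w_l)$, so the stated bounds hold for small
$\mu$. To make $\mu_M$ monotone, choose it first at $\alpha=2^{-k}$ and then
round $\alpha$ down to such a value.
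\end{proof}

\subsection{Corrugation with variable wavelength}

We need closed immersed plane curves of zero signed area, in a family that
passes smoothly through all scales.

\begin{lemma}\label{L:loops}
There are smooth functions $\gamma(\sigma,s)\in\C$ and $\zeta(\sigma,s)\in\R$
on $\R^2$, vanishing for $s=0$, such that
\begin{gather*}
 |\partial_s\gamma|\ge1,\qquad
 \partial_s\zeta=\tfrac12\omega(\gamma,\partial_s\gamma),\\
 |\partial_\sigma^k\partial_s^l\gamma|\le C_{kl}2^{(1-l)\sigma},\qquad
 |\partial_\sigma^k\partial_s^l\zeta|\le C_{kl}2^{(2-l)\sigma}
 \qquad(k,l\ge0).
\end{gather*}
\end{lemma}

\begin{proof}
Let $h:[0,1]\to[0,1]$ be smooth, equal to $0$ near $0$ and to $1$ near $1$.
For $\sigma\in[0,1]$ put
$$
 \varphi(\sigma,s)=2\pi\bigl[(1-h(\sigma))\cos2s+h(\sigma)\cos s\bigr].
$$
As $\varphi(\sigma,0)=2\pi$ and $\varphi(\sigma,\pi/2)\le0$, the loop
$s\mapsto e^{i\varphi}$ covers the unit circle. Therefore the function
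$$
 \C\ni z\mapsto\int_0^{2\pi}\exp\re(\bar ze^{i\varphi})\,ds
$$
has positive definite Hessian and tends to infinity with $|z|$. Its minimum
point $z(\sigma)$ is smooth in $\sigma$. Define $\gamma$ by
$$
 \gamma(\sigma,0)=0,\qquad
 \partial_s\gamma=c\,e^{i\varphi}\exp\re\bigl(\bar z(\sigma)e^{i\varphi}\bigr),
$$
with $c$ so large that $|\partial_s\gamma|\ge1$. By minimality,
$\partial_s\gamma$ has mean zero. It is also even in $s$, so $\gamma$ is odd
and $2\pi$-periodic. Then $\omega(\gamma,\partial_s\gamma)$ is odd and
periodic, and $\zeta=\frac12\int_0^s\omega(\gamma,\partial_s\gamma)$ is
periodic too.

Both functions are independent of $\sigma$ near $0$ and near $1$. Since
$\varphi(1,2s)=\varphi(0,s)$, we have $z(0)=z(1)$. Hence the relations
$$
 \gamma(\sigma+1,2s)=2\gamma(\sigma,s),\qquad
 \zeta(\sigma+1,2s)=4\zeta(\sigma,s)
$$
hold at $\sigma=0$ and extend both functions smoothly to $\R^2$. Together
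with periodicity, they imply the bounds.
\end{proof}

Let $F_0=(u_0,t_0)$ be smooth on an open subset $\Omega$ of an adapted chart,
and let $0\le r\le m$. Let $e_{r+1},\dots,e_m:\Omega\to\C^n$ be smooth and
orthonormal with respect to $\langle\cdot,\cdot\rangle$. Given a smooth
amplitude $\alpha:\Omega\to(0,1]$ and a smooth wavelength $\ell=2^\sigma$, put
\begin{equation}\label{E:W}
 W=(w,\tau)=\Bigl(\alpha\sum_{j>r}\gamma(\sigma,x_j)\,e_j,\
 \alpha^2\sum_{j>r}\zeta(\sigma,x_j)\Bigr),
\end{equation}
where $j$ runs up to $m$.

\begin{proposition}\label{P:main}
For every $M\ge1$ there are a constant $C_M$ and a nondecreasing function
$\kappa_M:(0,1]\to(0,1]$ with the following property. Suppose that, for some
positive function $\delta$, the following hold at every point of $\Omega$:

$(a)$ $|d_Hu_0|_{J,\delta}$, $|e_j|_{J+1,\delta}$, $|\alpha|_{J+1,\delta}$
and $\delta|d_H\sigma|_{J,\delta}$ are at most $M$;

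$(b)$ $|d_Hu_0\,\xi|\ge|\xi|/M$ for $\xi\in\R^r\times\{0\}$;

$(c)$ $\displaystyle\mathcal E:=\frac\ell\delta+
\frac{|\beta(F_0)|_{J,\delta}}\ell+
\sum_{j>r}|\langle e_j,d_Hu_0\rangle|_{J,\delta}\le\kappa_M(\alpha)$.

\noindent Then there is a smooth contact mapping $F=(u,t)$ on $\Omega$ with
$$
 \td(F,F_0)\le C_M\ell,\qquad|d_Hu-d_Hu_0|\le C_M\alpha,
$$
and $F=F_0\cdot W$ wherever $\beta(F_0\cdot W)=0$.
\end{proposition}

\begin{proof}
Constants below depend only on $M$, $m$ and $n$. By (c), $\ell\le\delta$. We
write $O(\lambda)$ for a function whose norm $|\cdot|_{J,\ell}$ is at most
$C\lambda$. By Lemma~\ref{L:loops}, \eqref{E:adapted} and (a), we have
$w=O(\ell)$, $\tau=O(\ell^2)$ and
$$
 X_jw=\alpha\,\partial_s\gamma(\sigma,x_j)\,e_j+O(\ell/\delta),\qquad
 X_j\tau=\alpha^2\partial_s\zeta(\sigma,x_j)+O(\ell^2/\delta),
$$
where the leading terms are absent for $j\le r$. Indeed, each remaining term
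contains a derivative of $\alpha$, of $\sigma$ or of some $e_k$.

The $e_j$ are orthonormal, so the leading terms cancel in $\beta(W)$, and
$\beta(W)=O(\ell^2/\delta)$. Also,
$$
 \omega(w,d_Hu_0)=\alpha\im\sum_{j>r}
 \overline{\gamma(\sigma,x_j)}\,\langle e_j,d_Hu_0\rangle=O(\mathcal E\ell).
$$
By \eqref{E:prod}, the mapping $F_1=(u_1,t_1)=F_0\cdot W$ satisfies
$\beta(F_1)=O(\mathcal E\ell)$, and $d_Hu_1=O(1)$.

Let $\xi=(\xi',\xi'')\in\R^r\times\R^{m-r}$ be a unit vector. Projecting onto
the $e_j$, and using (b), we get respectively
$$
 |d_Hu_1\,\xi|\ge\alpha|\xi''|-C\mathcal E,\qquad
 |d_Hu_1\,\xi|\ge|\xi'|/M-C|\xi''|-C\mathcal E.
$$
Use the second bound when $|\xi''|$ is small and the first otherwise. This
gives $|d_Hu_1\,\xi|\ge c\alpha-C\mathcal E$. Now take
$\kappa_M(\alpha)=c'\min\{\alpha,\mu_{M'}(\alpha)\}$ with $M'$ large and $c'$
small. Then Lemma~\ref{L:correct} applies to $F_1$ with the constant $M'$ and
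gives $F$.
\end{proof}

\subsection{Proof of the extension theorem}\label{S:pext}

\begin{proof}[Proof of Theorem~\ref{T:ext}]
\textsc{1st step.}
Write points of $\C^n$ as $(q'+ip',u'')$ with $q',p'\in\R^r$ and
$u''\in\C^{n-r}$. Let $F_0$ be given by Lemma~\ref{L:glue}, and let $q_0'$ be
its $q'$-component. By \eqref{E:glue} we can choose $\delta_0>0$ so that
$\{\delta\le5\delta_0\}$ is a compact subset of $U\cap V$ and the matrices
$(X_1q_0',\dots,X_rq_0')$ have uniformly bounded inverses on
$$
 \Omega=\{0<\delta<5\delta_0\}.
$$
Multiply the components $p'$, $u''$ and $t$ of $F_0$ by a smooth function
equal to $1$ near $K$ and to $0$ on $\{\delta\ge2\delta_0\}$. We keep the
name $F_0$. The estimates \eqref{E:glue} persist. By compactness,
$|d_Hu_0|_{J+1,\delta}$ and $|\beta(F_0)|_{J,\delta}/\delta$ are bounded on
$\Omega$.

\textsc{2nd step.}
For $0<\lambda\le1$, the mapping
$$
 \Theta_\lambda(q'+ip',u'',t)=(q'+i\lambda^2p',\lambda u'',\lambda^2t)
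$$
is a bi-Lipschitz automorphism of $\Hn$ that multiplies defects by
$\lambda^2$. It suffices to extend the image $(f_\lambda,A^\lambda)$ of our
field under $\Theta_\lambda$, for one value of $\lambda$. Put
$F_\lambda=(u_\lambda,t_\lambda)=\Theta_\lambda F_0$. This mapping satisfies
\eqref{E:glue} relative to the new field.

Let $\mathcal U$ be the open set of linear mappings $S:\R^m\to\C^n$ for which
$$
 S\be_1,\dots,S\be_r,\be_{r+1},\dots,\be_n
$$
is a basis of $\C^n$. Apply the Hermitian Gram--Schmidt process to this
basis, and let $e_j(S)$ be the $j$th vector obtained. Put
$\Psi_j(S)=\langle e_j(S),S\,\cdot\,\rangle$ for $r<j\le m$. These are smooth
functions on $\mathcal U$. We have $\Psi_j(S)=0$ if $S$ has real rank $r$.
The same is true if $S$ takes values in $\C^r\times\{0\}$, and in that case
$e_j(S)=\be_j$.

The mapping $S^0=d_H(q_0',0)$ ranges in a compact subset of $\mathcal U$, and
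$$
 |d_Hu_\lambda-S^0|_{J+1,\delta}\le C\lambda.
$$
For small $\lambda$ we may therefore put $e_j=e_j(d_Hu_\lambda)$. By
\eqref{E:chain}, $|e_j|_{J+1,\delta}$ is bounded independently of $\lambda$.
Consider
$$
 h=\frac{|\beta(F_\lambda)|_{J,\delta}}\delta+
 \sum_{j>r}|\Psi_j(d_Hu_\lambda)|_{J,\delta}.
$$
Comparing $d_Hu_\lambda$ with $S^0$ in \eqref{E:chain}, we get
$h\le C_0\lambda$ with $C_0$ independent of $\lambda$. Comparing it with the
constant $A_a^\lambda$ of rank $r$, and using \eqref{E:glue}, we get $h\to0$
as $\delta\to0$. Hence there is a positive, nondecreasing, concave function
$\eta$ on $(0,\infty)$ such that
$$
 h\le\eta(\delta),\qquad\eta\le C_0\lambda,\qquad\eta(0+)=0.
$$
We assume $C_0\lambda\le1$. By concavity, $\eta(c\rho)\le c\,\eta(\rho)$ for
$c\ge1$.

\textsc{3rd step.}
Put $\rho_i=\min\{\delta_i,\delta_0\}$. For a function
$\alpha_*:(0,\infty)\to(0,1]$, to be chosen below, define
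$$
 \sigma=\sum\phi_i\log_2\bigl(\rho_i\sqrt{\eta(\rho_i)}\bigr),\qquad
 \alpha=\sum\phi_i\,\alpha_*(\rho_i).
$$
On $\Omega\cap\supp\phi_i$ we have $\rho_i/2\le\delta\le5\rho_i$ by
\eqref{E:near}. So the logarithms that contribute at a point differ from
$\log_2(\delta\sqrt{\eta(\delta)})$ by a bounded amount. It follows that
$\ell=2^\sigma\asymp\delta\sqrt{\eta(\delta)}$ and, since $\sum\phi_i=1$,
that $\delta|d_H\sigma|_{J,\delta}$ is bounded.

Thus conditions (a) and (b) of Proposition~\ref{P:main} hold for $F_\lambda$
with some constant $M$, and
$$
 \mathcal E\le C_1\sqrt{\eta(\rho_i)}\quad\text{on }\Omega\cap\supp\phi_i.
$$
The constants $M$ and $C_1$ do not depend on $\lambda$, $\eta$ or $\alpha_*$.
Now fix $\lambda$ so small that $C_1\sqrt{C_0\lambda}\le\kappa_M(1)$. Since
$\eta(0+)=0$, we can then choose $\alpha_*$ so that
$$
 C_1\sqrt{\eta(\rho)}\le\kappa_M(\alpha_*(\rho))\quad\text{for all }\rho,
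 \qquad\alpha_*(0+)=0.
$$
At each point, $\alpha\ge\alpha_*(\rho_i)$ for some $i$ with $\phi_i>0$. As
$\kappa_M$ is monotone, condition (c) holds. We obtain a smooth contact
mapping $F=(u,t)$ on $\Omega$ with
\begin{equation}\label{E:close}
 \td(F,F_\lambda)=o(\delta),\qquad|d_Hu-d_Hu_\lambda|=o(1)
 \qquad\text{as }\delta\to0.
\end{equation}

\textsc{4th step.}
On the set $\{2\delta_0<\delta<5\delta_0\}$, all the contributing $\rho_i$
equal $\delta_0$. So $\sigma$ and $\alpha$ are constant there. On this set we
also have $F_\lambda=(q_0',0,0)$ and $e_j=\be_j$. Hence
$F_\lambda\cdot W=\Phi(q_0',x_{r+1},\dots,x_m)$, where
$$
 \Phi(y)=\Bigl(\sum_{j\le r}y_j\be_j+\alpha\sum_{j>r}\gamma(\sigma,y_j)\be_j,\
 \alpha^2\sum_{j>r}\zeta(\sigma,y_j)\Bigr),\qquad y\in\R^m.
$$
By Lemma~\ref{L:loops}, $\Phi^*\vartheta=0$ and $\Phi(0)=0$. Therefore
$F_\lambda\cdot W$ is contact on this set, and $F$ coincides with it.
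Multiply the argument of $\Phi$ by a smooth function equal to $1$ on
$\{\delta\le3\delta_0\}$ and to $0$ on $\{\delta\ge4\delta_0\}$. The mapping
remains contact, and it extends by $0$ to $\M\setminus K$.

\textsc{5th step.}
Put $F=f_\lambda$ on $K$. Let $T_a$ be the Taylor mappings of the new field.
We claim that $\td(F(v),T_a(v))=o(d(a,v))$ as $v\to a\in K$. For $v\in K$
this is \eqref{E:diff}. Otherwise, let $a'\in K$ be nearest to $v$. Compare
$F(v)$ with $T_{a'}(v)$ by \eqref{E:close} and \eqref{E:glue}, and
$T_{a'}(v)$ with $T_a(v)$ by Lemma~\ref{L:taylor} with $\rho=d(a,v)$. This
proves the claim.

The Euclidean distance is locally dominated by $\td$. So $F$ is continuous at
$a$, and $X_jF(a)$ exists and equals $X_jT_a(a)$. This means that
$d_Hu(a)=A^\lambda_a$ and $\beta(F)(a)=0$. By \eqref{E:glue} and
\eqref{E:close}, $d_Hu$ is continuous, and hence so is
$d_Ht=\frac12\omega(u,d_Hu)$.
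\end{proof}

\subsection{Proof of the theorem on approximation}\label{S:pmain}

\begin{proof}[Proof of the implication $3)\Rightarrow4)$]
Fix $b_0\in\tM$. Up to a null set, $\M$ is the union of a locally finite
family of disjoint open sets, each relatively compact in an adapted chart. It
suffices to solve the problem on one such set $O$, with an arbitrarily small
error and with $g=b_0$ outside a compact subset of $O$. The solutions then
fit together, and the union of the compact sets on which $g=f$ is closed.

Apply 3), Lemma~\ref{L:egorov}, the normalization following
Theorem~\ref{T:ext}, and inner regularity of the measure. We obtain finitely
many disjoint compact sets $K_j\subset E\cap O$ that exhaust $E\cap O$ up to
a set of small measure, with two properties. The set $f(K_j)$ lies in the
part $\frac12\mathbf B$ of a Darboux chart. In this chart $f|_{K_j}$
satisfies, after normalization, the hypotheses of Theorem~\ref{T:ext}.

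Take disjoint neighborhoods $V_j\subset O$ of the $K_j$. The extension given
by Theorem~\ref{T:ext} has compact image. By Lemma~\ref{L:squeeze} we move
this image into $\mathbf B$ without changing the values on $K_j$. The result
is a mapping $g_j:\M\to\tM$ of class $C^1_H$, equal to $f$ on $K_j$ and to a
constant $b_j$ outside a compact set $K_j'$ with $K_j\subset K_j'\subset V_j$.

Join $b_0$ to $b_j$ by a smooth horizontal curve $c_j:[0,1]\to\tM$, for
instance a broken line reparametrized to be stationary near its corners. Let
$\chi_j:\M\to[0,1]$ be smooth, compactly supported in $V_j$, and equal to $1$
near $K_j'$. Put $g=g_j$ on $K_j'$, $g=c_j\circ\chi_j$ on $V_j\setminus K_j'$,
and $g=b_0$ elsewhere. This is the required mapping.
\end{proof}

\section{Sharpness of the condition on the rank}\label{S:4}

\subsection{The example and its leaves}

Let $m>n$. After rescaling the coordinates and the frame, we may assume that
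an adapted chart contains the cube $[0,1]^N$. Write $y=x_m$. If $N=m+1$, we
also choose the last coordinate $z=x_N$ so that $X_mz=0$.

Starting from $[0,1]$, remove from each interval of generation $j\ge0$ the
concentric open interval of length
$$
 g_j=2^{-j}(j+2)^{-2}.
$$
This leaves a Cantor set $\mathcal C$ of positive length $|\mathcal C|$. The
function $\psi(y)=\int_0^y\dist(s,\mathcal C)^{3/2}\,ds$ is strictly
increasing. For $y,y'\in\mathcal C$ we have
$|\psi(y)-\psi(y')|\le|y-y'|^{5/2}$. If $y$ and $y'$ lie in different
intervals of generation $j+1$, then
\begin{equation}\label{E:jump}
 |\psi(y)-\psi(y')|\ge c\,g_j^{5/2}.
\end{equation}
Define
$$
 K=\{v\in[0,1]^N:\ y(v)\in\mathcal C\},\qquad
 f=\bigl((x_1,\dots,x_n),\psi(y)\bigr):K\to\Hn.
$$
Then $f$ is Lipschitz. With $A\xi=(\xi_1,\dots,\xi_n)$ it forms a Whitney
field of rank $n$, the remainder in \eqref{E:diff} being $O(d(a,b)^{5/4})$.

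For a mapping $F=(q+ip,t)$ of class $C^1_H$, put
$$
 P=(q,x_{n+1},\dots,x_m),\qquad t^*=t-\tfrac12\,q\cdot p.
$$
The contact equation reads $d_Ht^*=-p\cdot d_Hq$. At points where $F=f$ we
have $P=x$ and $t^*=\psi(y)$.

\begin{lemma}\label{L:leaves}
Suppose that $d_HP(a_0)$ is the identity, and let $y_0=y(a_0)$. For
$0<\varepsilon<1/2$ and all small $R>0$ the following hold.

$(1)$ $|P(b)-P(a)-(x(b)-x(a))|\le\varepsilon\,d(a,b)$ for $a,b\in B(a_0,5R)$.

$(2)$ Through every $a\in B(a_0,R)$ passes a horizontal $C^1$ curve $\Gamma_a$
in $B(a_0,5R)$, of speed at most $2$, parametrized by the coordinate
$y\in[y_0-R,y_0+R]$. Along it $t^*$ and the first $m-1$ components of $P$ are
constant.

$(3)$ $|t^*(a)-t^*(b)|\le Cd(a,b)^2$ if $a,b\in B(a_0,5R)$ and $q(a)=q(b)$.
\end{lemma}

\begin{proof}
Take $R$ so small that $d_HP$ is within $\varepsilon$ of the identity on
$B(a_0,20R)$. Integration along horizontal curves gives (1). The continuous
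horizontal field $Y$ with coefficients $(d_HP)^{-1}\be_m$ has length at most
$2$ and satisfies $YP=\be_m$. Since $n<m$, we get $Yq=0$, and then $Yt^*=0$.
Peano's theorem gives (2). If $q(a)=q(b)$, the last coordinate of
$F(a)^{-1}\cdot F(b)$ is $t^*(b)-t^*(a)$. So (3) follows from the Lipschitz
continuity of $F$.
\end{proof}

We call the curves $\Gamma_a$ \emph{leaves}. They need not be unique, and we
fix one for each $a$.

\begin{proof}[End of the proof of Theorem~\ref{T:local}]
Let $a_0\in K$ be interior to the cube, and suppose that our field has an
extension $F$ of class $C^1_H$ near $a_0$. Then Lemma~\ref{L:leaves} applies.
The set $\mathcal C$ has no isolated points, so the leaf through $a_0$ meets
$K$ at points with $y\ne y_0$ arbitrarily close to $a_0$. At such a point
$\psi(y)=t^*=\psi(y_0)$, which is impossible.
\end{proof}

\subsection{Spaces of corank at most one}

If $F$ agrees with $f$ only on part of $K$, a leaf may avoid this part after
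leaving it. We show that in corank one this would require too many well
separated leaves.

\begin{proof}[Proof of Theorem~\ref{T:sharp}]
By a dilation and a Darboux chart, it suffices to treat the above $f$ and a
mapping $F$ of class $C^1_H$ from an open subset of $\M$ into $\Hn$. Suppose
that $E_0=\{F=f\}$ has positive measure.

\textsc{1st step.}
By Fubini's theorem, almost every point of $E_0$ is a limit point of $E_0$
along the integral curve of each $X_j$, $j\le m$. At such points $d_HP$ is
the identity. Choose one of them, $a_0$, such that each of its neighborhoods
meets $E_0$ in positive measure. Apply Lemma~\ref{L:leaves} with a small
$\varepsilon$, which will depend only on the chart.

By Fubini's theorem again, some slice $\{(x_1,\dots,x_{m-1})=\bar c\}$
contains a compact set $\Sigma\subset E_0\cap B(a_0,R)$ of positive
$(N-m+1)$-dimensional Lebesgue measure. For $a\in\Sigma$, the point
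$\Gamma_a(y)$ lies in
$$
 \Pi_y=\{v\in B(a_0,5R):\ P(v)=(\bar c,y)\},
$$
and $t^*=\psi(y(a))$ along $\Gamma_a$. By Lemma~\ref{L:leaves}(1),
\begin{equation}\label{E:cone}
 |x(a)-x(b)|\le\varepsilon\,d(a,b)\quad\text{for }a,b\in\Pi_y.
\end{equation}
If $N=m$, then $d(a,b)\le C|x(a)-x(b)|$. So $\Pi_{y_0}$ is a single point and
$\psi(y)$ is constant on $\Sigma$, a contradiction. From now on $N=m+1$.

\textsc{2nd step.}
We have $X_j=\partial_{x_j}+h_j\partial_z$ with $h_m=0$. Put
$$
 Z(a,b)=z(b)-z(a)-\sum_{j<m}h_j(a)\bigl(x_j(b)-x_j(a)\bigr).
$$
Property~\ref{P:geom}(1) gives $d(a,b)^2\asymp|x(b)-x(a)|^2+|Z(a,b)|$ for
nearby points. Since the $h_j$ are Lipschitz,
\begin{equation}\label{E:cocycle}
 |Z(a,b')-Z(a,b)-Z(b,b')|\le C\,d(a,b)\,|x(b')-x(b)|.
\end{equation}
For small $\varepsilon$, \eqref{E:cone} implies $|Z(a,b)|\asymp d(a,b)^2$ on
$\Pi_y$. Decreasing $\varepsilon$, we find that on $\Pi_y$ the right side of
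\eqref{E:cocycle} is at most $(1-2^{-1/10})(|Z(a,b)|+|Z(b,b')|)$.

Taking $b'=a$, we see that $Z(a,b)$ and $Z(b,a)$ have opposite signs for
distinct $a,b\in\Pi_y$. Write $a\prec b$ if $Z(a,b)>0$. Then
\begin{equation}\label{E:order}
 a\prec b\prec b'\quad\Longrightarrow\quad
 Z(a,b')\ge2^{-1/10}\bigl(Z(a,b)+Z(b,b')\bigr).
\end{equation}
Thus $\prec$ is a total order on $\Pi_y$. We record two consequences.

\begin{itemize}
\item[(a)] If $a\prec b\prec b'$, then $d(a,b')\ge c\,d(a,b)$.
\item[(b)] A subset of $\Pi_y$ with mutual distances at least $\rho$,
$0<\rho<1$, has at most $C\rho^{-20/9}$ points.
\end{itemize}
For (b), order $2^l+1$ such points. By \eqref{E:order} and induction on $l$,
the value of $Z$ on the two extreme points is at least $c\,2^{9l/10}\rho^2$.
On the other hand, this value is bounded.

\textsc{3rd step.}
Let $a,b\in\Sigma$ have coordinates $(y,z)$ and $(y',z')$ with $y\ne y'$.
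Their leaves carry different values of $t^*$, so they never meet. By
continuity of $Z$, their order is the same at all values of the parameter. We
claim that there is a constant $L$ such that
\begin{equation}\label{E:stack}
 0<|y-y'|\le2^{-j},\quad z'-z\ge L4^{-j}\quad\Longrightarrow\quad
 \Gamma_a(y_0)\prec\Gamma_b(y_0).
\end{equation}
Indeed, let $a'=\Gamma_a(y')$. Then $d(a,a')\le2^{1-j}$ and
$|x(b)-x(a')|\le2^{1-j}$. Also $Z(a,b)=z'-z$. By \eqref{E:cocycle},
$Z(a',b)\ge z'-z-C4^{-j}$, which is positive if $L>C$. So
$a'\prec b=\Gamma_b(y')$, and the claim follows.

\textsc{4th step.}
Let $\Sigma_z\subset\mathcal C$ be the section of $\Sigma$ at height $z$. Let
$N_j(z)$ be the number of intervals of generation $j$ that meet $\Sigma_z$.
Since $\Sigma_z$ is compact, $2^{-j}N_j(z)\to|\Sigma_z|/|\mathcal C|$.

For an interval $I$ of generation $j$, call the pair $(I,z)$ \emph{split} if
$\Sigma_z$ meets both children of $I$. There are $N_{j+1}(z)-N_j(z)$ split
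pairs at height $z$. By Fatou's lemma,
$$
 \int\bigl(N_{j+1}(z)-N_j(z)\bigr)\,dz\ge c\,2^j\quad\text{for large }j.
$$
By averaging, some arithmetic progression of heights with step $L4^{-j}$
carries at least $c\,2^{3j}$ split pairs.

For each $I$, list the heights $z_1<z_2<\dots$ of this progression at which
$(I,z_l)$ is split. Choose a point of $\Sigma$ at height $z_l$, over the left
child of $I$ for odd $l$ and over the right child for even $l$. Follow its
leaf to $\Pi_{y_0}$, and call the resulting point $b_{I,l}$. By
\eqref{E:stack}, $b_{I,l}\prec b_{I,l+1}$.

By \eqref{E:jump} and Lemma~\ref{L:leaves}(3), the distance between
$b_{I,l}$ and $b_{I,l+1}$ is at least $c\,g_j^{5/4}$. By (a), the same is
true, with a smaller $c$, for any two points that belong to the same $I$. For
points that belong to different $I$, it follows directly from \eqref{E:jump}
and Lemma~\ref{L:leaves}(3). Now (b) yields
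$$
 c\,2^{3j}\le C\,g_j^{-25/9}=C\,2^{25j/9}(j+2)^{50/9},
$$
with constants independent of $j$. This is false for large $j$.
\end{proof}

\section{Application: extension of Lipschitz mappings}\label{S:5}

Wenger and Young \cite{WY} proved that Lipschitz mappings into $\Hn$ extend
from subsets of any metric space of Assouad--Nagata dimension at most $n$.
Applied to a Carnot group, this requires its topological dimension to be at
most $n$. Proposition~\ref{P:main} replaces the dimension by the rank.

\begin{theorem}\label{T:lip}
Let $\mathbb G$ be a Carnot group of rank $m\le n$. There is a constant $C$
such that every $L$-Lipschitz mapping from a subset of $\mathbb G$ into $\Hn$
has a $CL$-Lipschitz extension to $\mathbb G$.
\end{theorem}

For example, the theorem covers mappings $\mathbb H^k\to\mathbb H^{2k}$, and
mappings of any Carnot group with two generators into $\mathbb H^2$. By
\cite{BF}, it fails for $\mathbb G=\R^m$ when $m>n$.

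\begin{proof}
We may assume that the domain $K$ of the mapping $f$ is closed and nonempty.
After a dilation of $\Hn$, we may also assume that $f$ is $\lambda$-Lipschitz,
where $\lambda\le1$ is a small constant that depends only on $\mathbb G$ and
$n$. Put $F_0=\sum\phi_if(a_i)$ on $\mathbb G\setminus K$.

Let $a\in K$ be nearest to $v$. As in Lemma~\ref{L:glue}, we have
$F_0=f(a)\cdot(w,\tau)$, where at $v$
$$
 |w|_{J+1,\delta}\le C\lambda\delta,\qquad
 |\tau|_{J+1,\delta}\le C\lambda^2\delta^2.
$$
Hence $|d_Hu_0|_{J,\delta}\le C\lambda$ and
$|\beta(F_0)|_{J,\delta}\le C\lambda^2\delta$. Apply Proposition~\ref{P:main}
with
$$
 r=0,\qquad e_j=\be_j,\qquad\alpha=1,\qquad
 \sigma=\sum\phi_i\log_2(\lambda\delta_i).
$$
Here $M$ does not depend on $\lambda$, and $\mathcal E\le C\lambda$. So the
hypotheses hold for small $\lambda$.

We obtain a smooth contact mapping $F=(u,t)$ on $\mathbb G\setminus K$ with
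$|d_Hu|\le C$ and $\td(F(v),f(a))\le C\delta(v)$. Put $F=f$ on $K$. If a
geodesic from $v$ to $v'$ avoids $K$, integration along it gives
$\td(F(v),F(v'))\le Cd(v,v')$. Otherwise $\delta(v)+\delta(v')\le d(v,v')$,
and the same bound follows by passing through the nearest points of $K$.
\end{proof}

\begin{thebibliography}{NSW}
\addcontentsline{toc}{section}{References}

\bibitem[BF]{BF} Balogh Z.~M. and F\"assler K.~S.,
{\it Rectifiability and Lipschitz extensions into the Heisenberg group},
Math. Z. {\bf 263} (2009), 673--683.

\bibitem[BV]{BV} Basalaev S.~G. and Vodopyanov S.~K.,
{\it Approximate differentiability of mappings of Carnot--Carath\'eodory spaces},
Eurasian Math. J. {\bf 4} (2013), no.~2, 10--48; arXiv:1206.5197.

\bibitem[Be]{Be} Bella\"\i che A.,
{\it The tangent space in sub-Riemannian geometry},
Sub-Riemannian Geometry, Progr. Math. 144, Birkh\"auser, 1996, 1--78.

\bibitem[D]{D} Di Marco M.,
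{\it Whitney extension theorem and intrinsic rectifiability of jump sets in
Carnot--Carath\'eodory spaces}, arXiv:2609.10471.

\bibitem[FSS]{FSS} Franchi B., Serapioni R. and Serra Cassano F.,
{\it Rectifiability and perimeter in the Heisenberg group},
Math. Ann. {\bf 321} (2001), 479--531.

\bibitem[Ge]{Ge} Geiges H.,
{\it An Introduction to Contact Topology}, Cambridge Univ. Press, 2008.

\bibitem[G1]{G1} Gromov M.,
{\it Partial Differential Relations}, Springer, 1986.

\bibitem[G2]{G2} Gromov M.,
{\it Carnot--Carath\'eodory spaces seen from within},
Sub-Riemannian Geometry, Progr. Math. 144, Birkh\"auser, 1996, 79--323.

\bibitem[JS]{JS} Juillet N. and Sigalotti M.,
{\it Pliability, or the Whitney extension theorem for curves in Carnot groups},
Anal. PDE {\bf 10} (2017), 1637--1661.

\bibitem[KV]{KV} Karmanova M. and Vodopyanov S.,
{\it Geometry of Carnot--Carath\'eodory spaces, differentiability and coarea formula},
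arXiv:0804.3291.

\bibitem[Ko]{Ko} Kozhevnikov A.,
{\it Roughness of level sets of differentiable maps on Heisenberg group},
preprint, 2011.

\bibitem[LS]{LS} Le Donne E. and Speight G.,
{\it Lusin approximation for horizontal curves in step 2 Carnot groups},
Calc. Var. Partial Differential Equations {\bf 55} (2016), Art.~111.

\bibitem[LM]{LM} Leonardi G.~P. and Magnani V.,
{\it Intersections of intrinsic submanifolds in the Heisenberg group},
J. Math. Anal. Appl. {\bf 378} (2011), 98--108.

\bibitem[Me]{Me} M\'etivier G.,
{\it Fonction spectrale et valeurs propres d'une classe d'op\'erateurs non elliptiques},
Comm. Partial Differential Equations {\bf 1} (1976), 467--519.

\bibitem[NSW]{NSW} Nagel A., Stein E.~M. and Wainger S.,
{\it Balls and metrics defined by vector fields. I: Basic properties},
Acta Math. {\bf 155} (1985), 103--147.

\bibitem[N]{N} Nash J.,
{\it $C^1$ isometric imbeddings}, Ann. of Math. {\bf 60} (1954), 383--396.

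\bibitem[SS]{SS} Sacchelli L. and Sigalotti M.,
{\it On the Whitney extension property for continuously differentiable
horizontal curves in sub-Riemannian manifolds},
Calc. Var. Partial Differential Equations {\bf 57} (2018), Art.~59.

\bibitem[Sc]{Sc} Schikorra A.,
{\it H\"older maps under Pfaffian constraints}, arXiv:2607.03667.

\bibitem[Sp]{Sp} Speight G.,
{\it Lusin approximation and horizontal curves in Carnot groups},
Rev. Mat. Iberoam. {\bf 32} (2016), 1423--1444.

\bibitem[SZ1]{SZ1} Speight G. and Zimmerman S.,
{\it A Lipschitz curve in a Carnot group that is purely unrectifiable by
smooth horizontal curves}, arXiv:2604.16618.

\bibitem[SZ2]{SZ2} Speight G. and Zimmerman S.,
{\it Quotient maps, pliability, and Lusin approximation in Carnot groups},
arXiv:2611.31017.

\bibitem[St]{St} Stepanoff W.,
{\it Sur les conditions de l'existence de la diff\'erentielle totale},
Mat. Sb. {\bf 32} (1925), 511--527.

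\bibitem[V1]{V1} Vodopyanov S.~K.,
{\it $\mathcal P$-differentiability on Carnot groups in different topologies
and related topics}, Proceedings on Analysis and Geometry,
Sobolev Institute Press, Novosibirsk, 2000, 603--670.

\bibitem[V2]{V2} Vodopyanov S.~K.,
{\it Geometry of Carnot--Carath\'eodory spaces and differentiability of mappings},
Contemp. Math. {\bf 424} (2007), 247--302.

\bibitem[VP]{VP} Vodopyanov S.~K. and Pupyshev I.~M.,
{\it Whitney-type theorems on extension of functions on Carnot groups},
Siberian Math. J. {\bf 47} (2006), 601--620.

\bibitem[WY]{WY} Wenger S. and Young R.,
{\it Lipschitz extensions into jet space Carnot groups},
Math. Res. Lett. {\bf 17} (2010), 1137--1149.

\bibitem[W1]{W1} Whitney H.,
{\it Analytic extensions of differentiable functions defined in closed sets},
Trans. Amer. Math. Soc. {\bf 36} (1934), 63--89.

\bibitem[W2]{W2} Whitney H.,
{\it On totally differentiable and smooth functions},
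Pacific J. Math. {\bf 1} (1951), 143--159.

\bibitem[Z]{Z} Zimmerman S.,
{\it The Whitney extension theorem for $C^1$, horizontal curves in the
Heisenberg group}, J. Geom. Anal. {\bf 28} (2018), 61--83.

\end{thebibliography}
\end{document}
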